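\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\gt}{\operatorname{gt}}
\newcommand{\Att}{\mathit{Att}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\rs}{{\restriction}}

\begin{document}

\title{The Church Problem for the First Uncountable Ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Church's problem, long games, decidability, composition method, forcing}

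\begin{abstract}
The Church synthesis problem is decidable for every countable ordinal. At $\om_1$ the monadic theory is still decidable, but Larson and Shelah found a game whose winner is independent of ZFC. We give an algorithm that decides, for an arbitrary monadic game of length $\om_1$, whether ZFC proves that a given player wins. If so, it constructs a winning strategy that is definable from any partition of $\om_1$ into a suitable finite number of stationary sets. In a Cohen extension no other games are won. On the other hand, any set of natural numbers can be made reducible to the Church problem for $\om_1$ by forcing. Hence the decidability of this problem is independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Over the natural numbers, both the monadic second-order logic of order (MLO) and Church's synthesis problem \cite{Chu63} are decidable. B\"uchi showed that the first of these results holds for all ordinals below $\om_2$ (see \cite{BS73,Sh75}). This article is concerned with the second.

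Let $\alpha>0$ be an ordinal and $\vp(\bar X,\bar Y)$ an MLO formula. The \emph{McNaughton game} $\mG^\alpha_\vp$ has the following rules.
\begin{enumerate}[(1)]
\item There is one round for each $\beta<\alpha$, and both players see all earlier moves.
\item In round $\beta$, Player I decides which of the sets $\bar X$ contain $\beta$. Then Player II does the same for the sets $\bar Y$.
\item Player I wins if the resulting sets satisfy $\vp$ in $(\alpha,<)$. Otherwise Player II wins.
\end{enumerate}

\begin{definition}[Church problem]
The \emph{Church problem for $\alpha$} is the set of formulas $\vp(\bar X,\bar Y)$ such that Player I has a winning strategy in $\mG^\alpha_\vp$.
\end{definition}

B\"uchi and Landweber \cite{BL69} proved that games of length $\om$ are determined, that the winner can be computed, and that an MLO definition of a winning strategy can be computed too. Rabinovich extended the first two assertions.

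\begin{thm}[\cite{Rab09}]\label{th:countable}
If $\alpha$ is countable, then every game $\mG^\alpha_\vp$ is determined and the Church problem for $\alpha$ is decidable.
\end{thm}

He later solved the problem of definable strategies for countable ordinals as well \cite{Rab09b}.

At $\om_1$ set theory intervenes. Larson and Shelah \cite{LS08} studied the \emph{stationary set splitting game}, in which one player builds a stationary set and the other tries to split it into two stationary parts. This is a McNaughton game. It is consistent with ZFC that the first player wins it, that the second player wins it, and that neither does. For a close variant of the game they gave a winning strategy in ZFC. These examples leave two questions about the whole class of games of length $\om_1$: what can ZFC prove about their winners, and is the Church problem for $\om_1$ decidable? We answer both.

\begin{thm}[Main]\label{th:main}
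There is an algorithm that takes a formula $\vp(\bar X,\bar Y)$ and one of the two players, and accepts or rejects, with the following properties.
\begin{description}
\item[Synthesis] If it accepts, it outputs a number $r$ and a formula $\psi$. For every partition of $\om_1$ into stationary sets $T_1,\dots,T_r$, the formula $\psi$ defines in $(\om_1,<,T_1,\dots,T_r)$ a winning strategy for the player in $\mG^{\om_1}_\vp$.
\item[Persistence] It accepts iff the player has a strategy that is winning in every extension of the universe by countably closed forcing.
\item[Decidability] Assume CH and add $\aleph_2$ Cohen subsets of $\om_1$. In the extension, the player has a winning strategy iff the algorithm accepts.
\item[Provability] If ZFC is consistent, the algorithm accepts iff ZFC proves that the player has a winning strategy.
\end{description}
\end{thm}

In that Cohen extension, therefore, every part of the B\"uchi--Landweber theorem other than determinacy holds for $\om_1$, with stationary sets as parameters. In other models the Church problem is as hard as we please.

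\begin{thm}[Undecidability]\label{th:undec}
Assume GCH and let $A\subseteq\om$. There is a forcing extension with the same reals and cardinals, satisfying GCH, in which $A$ is many-one reducible to the Church problem for $\om_1$.
\end{thm}

\begin{cor}\label{cor:indep}
If ZFC is consistent, then the statement ``the Church problem for $\om_1$ is decidable'' is independent of ZFC${}+{}$GCH.
\end{cor}

The monadic theory of $\om_1$ is decidable, and is the same, in all these models. This should be compared with two known results. For $\om$ expanded by a predicate, the Church problem is decidable exactly when the monadic theory is \cite{Rab07}. The monadic theory of $\om_2$ can be made arbitrarily complicated \cite{GMS83,LiS92}. For games, this dependence on set theory already occurs at $\om_1$.

The criterion behind Theorem \ref{th:main} is easy to state when the winner depends only on the set $\Sigma$ of pairs of moves that occur stationarily often. Each way of playing one round confines the result of that round to some set $A$. The algorithm accepts iff the player has a nonempty family $\mA$ of such sets for which every $\Sigma\subseteq\bigcup\mA$ that meets all members of $\mA$ is winning. He then plays each member of $\mA$ on a stationary set of its own. We reduce the general case to this one by the composition method and an induction on Green's relations.

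Three ideas are taken from \cite{LS08}, where they are applied to particular games: playing according to a fixed stationary partition, refuting a strategy by a generic play, and forcing a strategy by adding a guessing sequence and shooting clubs. The description of $\om_1$-words in Lemma \ref{lem:signature} goes back to B\"uchi and Shelah. Lemma \ref{lem:green} is a form of a standard fact about linked pairs \cite{PP04}.

Section \ref{sec:prelim} collects the background. Section \ref{sec:blocks} cuts a play into blocks and defines the certificates for which the algorithm searches. Section \ref{sec:sound} turns certificates into strategies, and Section \ref{sec:complete} turns strategies into certificates. Theorems \ref{th:main} and \ref{th:undec} are proved in Sections \ref{sec:dec} and \ref{sec:undec}. Section \ref{sec:below} extends the results to all uncountable ordinals below $\om_2$, and Section \ref{sec:concl} lists some open problems.

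\section{Preliminaries and Background}\label{sec:prelim}

\subsection{Words and types}
A \emph{word} is a map from a nonzero ordinal to $\{0,1\}^l$. We identify it with an ordinal expanded by $l$ predicates, so that plays are words. The restriction of $w$ to an interval is written $w[\alpha,\beta)$.

We use the version of MLO that has only set variables. Its atomic formulas are $X\subseteq Y$, $X=\emptyset$, and ``some element of $X$ is below some element of $Y$''. The \emph{$0$-type} of a word is the set of atomic formulas it satisfies. Its \emph{$(n+1)$-type} is the set of $n$-types of its expansions by one more predicate. For given $n$ and $l$ there is a computable finite set of formally possible $n$-types. The truth of a formula of quantifier depth $\le n$ can be read off the $n$-type. We write $\tp w$ for the $n$-type when $n$ is understood.

We need two theorems from \cite{Sh75}.
\begin{description}
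\item[Composition] The type of a concatenation $\sum_{i<\gamma}w_i$ depends only on the sequence $(\tp w_i)_{i<\gamma}$. For each set $G$ of types one can compute a formula that holds of this sequence iff the type of the concatenation is in $G$.
\item[Additive Ramsey] If $w$ has limit length, there are an unbounded set $H$ of positions and a type $e$ with $\tp w[\alpha,\beta)=e$ for all $\alpha<\beta$ in $H$.
\end{description}
In particular there is a computable product $st$ of types, and a computable power $s^\om$. The types of countable words form a finite semigroup $S$. It is computable, being the closure of the types of letters under these two operations.

\subsection{The monadic theory of $\om_1$}
A pair $(u,\Sigma)$ with $u\in S$ and $\emptyset\ne\Sigma\subseteq S$ is \emph{admissible} if
\[ux=u,\qquad xy=x,\qquad x^\om=x\qquad\text{for all }x,y\in\Sigma .\]

\begin{definition}[Signature]
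A word $w$ of length $\om_1$ has \emph{signature} $(u,\Sigma)$ if there are a club $C\subseteq\om_1\setminus\{0\}$ and a map $\alpha\mapsto x_\alpha$ from $C$ to $\Sigma$ such that each element of $\Sigma$ is taken stationarily often, and
\[\tp w[0,\beta)=u,\qquad \tp w[\alpha,\beta)=x_\alpha\qquad\text{for all $\alpha<\beta$ in $C$.}\]
\end{definition}

\begin{lem}\label{lem:signature}
The signatures of words of length $\om_1$ are exactly the admissible pairs, and every such word has a signature. The type of the word is a computable function $[u,\Sigma]$ of its signature.
\end{lem}
\begin{proof}
Take $H$ and $e$ from the additive Ramsey theorem. Let $\beta$ be a limit point of $H$, let $\alpha<\beta$, and let $h$ be the first element of $H$ above $\alpha$. Then $\tp w[\alpha,\beta)=\tp w[\alpha,h)\,e^\om$, which does not depend on $\beta$. Shrinking the club of limit points of $H$ to remove the values that occur nonstationarily gives a signature. It is admissible; for $x^\om=x$, use an increasing $\om$-sequence of points $\alpha\in C$ with $x_\alpha=x$.

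Conversely, let $(u,\Sigma)$ be admissible. Concatenate a word of type $u$ and $\om_1$ countable words with types in $\Sigma$, each type being used on a stationary set of indices. The product of any countable sequence in $\Sigma$ equals its first term. This follows by induction on the length: at a limit, choose a cofinal $\om$-sequence of indices that carry the same $y\in\Sigma$, and use $xy^\om=x$. So the concatenation has signature $(u,\Sigma)$.

We compute the type by induction on $n$, for all $l$ together. For $n=0$ it is $u$. Let $(u,\Sigma)$ be a signature of $w$ for $(n+1)$-types, witnessed by $C$. We claim that the signatures, for $n$-types, of the expansions of $w$ are the admissible pairs $(u',\Sigma')$ such that
\[u'\in u,\qquad \Sigma'\subseteq\textstyle\bigcup\Sigma,\qquad \Sigma'\cap x\ne\emptyset\ \text{ for all }x\in\Sigma .\]
Necessity follows by intersecting the two clubs. For sufficiency, split each set $\{\alpha\in C: x_\alpha=x\}$ into stationary pieces indexed by $\Sigma'\cap x$. Expand $w[0,\min C)$ to a word of type $u'$. Expand the factor between $\alpha\in C$ and the next point of $C$ to a word whose type is the index of the piece containing $\alpha$. By the previous paragraph the expansion has signature $(u',\Sigma')$. The claim and the inductive hypothesis determine the $(n+1)$-type of $w$.
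\end{proof}

Let $F$ be the set of types of words of length $\om_1$. We regard $F$ as disjoint from $S$, tagging the types if necessary. Note that $SF\subseteq F$.

\subsection{Products in a $\mathcal J$-class}
Let $S^1$ be $S$ with an identity $1$ adjoined. Recall that $s,t\in S$ are $\mathcal J$-equivalent if $S^1sS^1=S^1tS^1$, and that $s\gR t$ means $sS^1=tS^1$. In a finite semigroup, if $s$ and $st$ are $\mathcal J$-equivalent then $s\gR st$. Dually, if $t$ and $st$ are $\mathcal J$-equivalent then $t\in S^1st$ (see \cite{PP04}).

\begin{lem}\label{lem:green}
Let $J$ be a $\mathcal J$-class of $S$. There is a computable map $s\mapsto s^\infty$ from $J$ to $S$ with the following property. Let $(s_i)_{i<\delta}$ be a sequence in $J$ of countable limit length, all of whose proper nonempty initial products lie in $J$. Then its product is $s^\infty$ for every $s\gR s_0$.
\end{lem}
\begin{proof}
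Put $s^\infty=ae^\om$, where $a,e\in J$ satisfy $a\gR s$ and $ae=a$, and $e$ is idempotent. If there is no such pair, put $s^\infty=s$; this value will play no role.

The choice of the pair does not matter. Let $(b,f)$ be another one, and write $b=ax$ and $a=by$. Replacing $x$ by $exf$ and $y$ by $fye$, we may assume $x=exf$ and $y=fye$. Since $a=ae$, there is $z\in S^1$ with $e=za$. Hence $xy=exy=zaxy=za=e$, and in the same way $yx=f$. Therefore $bf^\om=ax(yx)^\om=a(xy)^\om=ae^\om$.

By Ramsey's theorem, the product of $(s_i)$ is $ae^\om$, where $a$ is a proper initial product, $e$ is an idempotent product of consecutive terms, and $ae=a$. Then $a\gR s_0$. Also $e\in J$, since $e$ is a multiple of some $s_i$ and $a$ is a multiple of $e$.
\end{proof}

\subsection{Forcing}
Let $\Add(\om_1,\kappa)$ add $\kappa$ subsets of $\om_1$ with countable conditions. We use the following standard facts (see \cite{Cum10}).
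\begin{enumerate}[(F1)]
\item Countably closed forcing adds no countable sequences and preserves stationary subsets of $\om_1$. By Lemma \ref{lem:signature} it preserves the types of words of length $\le\om_1$. In particular, a strategy remains a strategy in the extension.
\item For stationary $Y\subseteq\om_1$, let $\mathrm{CU}(Y)$ be the set of countable closed subsets of $Y$, ordered by end-extension. It adds a club contained in $Y$ and preserves the stationarity of subsets of $Y$.
\item Under CH, if $Q$ is countably closed and $|Q|\le\aleph_1$, then $Q\times\Add(\om_1,1)$ is forcing equivalent to $\Add(\om_1,1)$.
\end{enumerate}

A \emph{closed tree} is a set $T$ of countable sequences that all extend a root, such that $T$ is closed under initial segments above the root and under unions of countable chains, and has no maximal element. Forcing with $T$ is countably closed and adds a branch $b$ of length $\om_1$.

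\begin{lem}\label{lem:tree}
Let $b$ be generic for a closed tree $T$.
\begin{enumerate}[\em(1)]
\item If $\dot f$ names a function from $\om_1$ to the ground model, then $b\rs\delta$ decides $\dot f\rs\delta$ for club many $\delta$.
\item Let $\mY,\mZ\subseteq T$ belong to the ground model, and suppose that each node in $\mY$ has an immediate successor in $\mZ$. If $\{\delta: b\rs\delta\in\mY\}$ is stationary, then so is $\{\delta: b\rs\delta\in\mY,\ b\rs(\delta+1)\in\mZ\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), choose $\gamma(\alpha)$ so that $b\rs\gamma(\alpha)$ decides $\dot f(\alpha)$, and take the closure points of $\gamma$.

For (2), let $p$ force that the first set is stationary and that $\dot C$ is a club. Consider a generic branch through $p$. By (1) it has an initial segment $h\in\mY$ extending $p$ that forces $\dot C$ to be unbounded in the length $\delta$ of $h$. Thus $h$ forces $\delta\in\dot C$. An immediate successor of $h$ in $\mZ$ forces that $\dot C$ meets the second set.
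\end{proof}

\section{Blocks and Certificates}\label{sec:blocks}

From here to the end of Section \ref{sec:dec} we fix $\vp$, work with $n$-types for its quantifier depth $n$, and fix one of the two players, whom we call Pro. ``Strategy'' means a strategy for Pro.

List the $\mathcal J$-classes of $S$ as $J_1,\dots,J_m$ in such a way that each $N_k=J_{k+1}\cup\dots\cup J_m$ is an ideal. Thus $N_0=S$ and $N_m=\emptyset$. Put $O_k=N_k\cup F$.

\begin{definition}[Blocks]
A \emph{$0$-block} is a single round. For $k>0$, a \emph{$k$-block} consists of $(k-1)$-blocks, its \emph{sub-blocks}, played one after another. It \emph{ends} as soon as a nonzero number of sub-blocks have ended and their concatenation has its type in $N_k$. This number may be a successor or a limit ordinal. A block that does not end occupies all the remaining rounds. The \emph{outcome} of a $k$-block is its type, an element of $O_k$.
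\end{definition}

An $m$-block never ends, so it is a whole play of $\mG^{\om_1}_\vp$.

Between sub-blocks, the \emph{state} of a running $k$-block is the type of what has been played in it. The state is $1$ at the start and lies in $J_k$ afterwards. Suppose that the state is $s$ and the next sub-block has outcome $a\in O_{k-1}$. Then either $sa\in O_k$, and $sa$ is the outcome of the $k$-block, or $sa\in J_k$ is the next state. In the second case $a\in J_k$.

\begin{lem}\label{lem:limits}
Let $\delta\le\om_1$ be a limit ordinal. Suppose that a $k$-block has sub-blocks of types $s_i$, $i<\delta$, and has not ended at any stage below $\delta$.
\begin{enumerate}[\em(1)]
\item If $\delta<\om_1$, these sub-blocks together have type $s_0^\infty$. Moreover, $s^\infty=s_0^\infty$ for each earlier state $s\ne1$.
\item If $\delta=\om_1$, the block has signature $(s_0^\infty,\Sigma)$, where $\Sigma$ is the set of all $x$ such that $\{i: s_i^\infty=x\}$ is stationary.
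\end{enumerate}
\end{lem}
\begin{proof}
A product $\prod_{i\le j<i'}s_j$ with $i<i'<\delta$ lies in $N_{k-1}$. It is a factor of a state, so it is not in $N_k$. Hence it lies in $J_k$. By Lemma \ref{lem:green}, the product over $[i,i')$ is $s_i^\infty$ whenever $i'\le\delta$ is a countable limit ordinal above $i$. Each state $s\ne 1$ satisfies $s\gR s_0$, so (1) follows. For (2), use a club of limit ordinals $i$ such that sub-block $i$ starts in round $i$ and $s_i^\infty\in\Sigma$.
\end{proof}

We now define families $\mC_k$ of subsets of $O_k$. Let $\mC_0$ consist of the sets $G\subseteq O_0$ such that Pro can ensure that the type of a single round is in $G$.

Suppose that $\mC_{k-1}$ is defined, write $J=J_k$, and let $G\subseteq O_k$. Put
\[\Att_0=\emptyset,\qquad \Att_{j+1}=\{s\in J: sA\subseteq G\cup\Att_j\text{ for some }A\in\mC_{k-1}\},\]
and let $\Att$ be the union of this increasing sequence. For $z\in J$ and $A\in\mC_{k-1}$, put
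\[A^z=\{a^\infty: a\in A,\ za\in J\setminus\Att\}.\]

\begin{definition}[Certificate]
A set $X\subseteq J$ is a \emph{certificate} for $G$ if the following hold.
\begin{enumerate}[(C1)]
\item For each $s\in X\cup\{1\}$ there is $A\in\mC_{k-1}$ with $sA\subseteq G\cup X$.
\item If $s\in X\setminus\Att$, then $s^\infty\in G\cup X$.
\item For each $z\in X\setminus\Att$ with $z^\infty=z$ there is a nonempty family $\mA_z\subseteq\mC_{k-1}$ such that:
\begin{enumerate}[(a)]
\item $zA\subseteq G\cup X$ for all $A\in\mA_z$;
\item if $\Sigma\subseteq\bigcup_{A\in\mA_z}A^z$ meets $A^z$ for every $A\in\mA_z$, then $(z,\Sigma)$ is admissible and $[z,\Sigma]\in G$.
\end{enumerate}
\end{enumerate}
Let $\mC_k$ be the family of all $G\subseteq O_k$ that have a certificate.
\end{definition}

All the objects involved are finite, so $\mC_0,\dots,\mC_m$ are computable from $\vp$ and Pro.

\section{Definable Strategies}\label{sec:sound}

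Let $r=2^{|S|+|F|}$. A \emph{stationary partition} is a partition $\bar T=(T_1,\dots,T_r)$ of $\om_1$ into stationary sets. A formula \emph{defines} a strategy from $\bar T$ if, with $\bar T$ as parameters, it holds exactly of the plays that follow the strategy.

\begin{lem}\label{lem:sound}
For each $G\in\mC_k$ one can compute a formula that defines, from any stationary partition, a strategy ensuring that the outcome of a $k$-block is in $G$.
\end{lem}
\begin{proof}
The case $k=0$ is the definition of $\mC_0$. Let $k>0$ and let $X$ be a certificate for $G$. Enumerate each family $\mA_z$ as $A_{z,1},\dots,A_{z,r}$, with repetitions allowed.

Suppose that a sub-block is about to start in round $\beta$, in state $s$. Pro selects a set $A\in\mC_{k-1}$ by the first rule that applies.
\begin{enumerate}[(i)]
\item If $s\in\Att_{j+1}\setminus\Att_j$, he takes a fixed $A$ with $sA\subseteq G\cup\Att_j$.
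\item If $s^\infty=s\in X$ and $\beta\in T_i$, he takes $A_{s,i}$.
\item Otherwise he takes a fixed $A$ with $sA\subseteq G\cup X$.
\end{enumerate}
He plays the sub-block by the strategy for $A$ given by the inductive hypothesis, using the partition that $\bar T$ induces on $[\beta,\om_1)$. This partition is again stationary.

Once a state lies in $\Att$, the block has its outcome in $G$ after finitely many further sub-blocks. Until then, (C1) and (C3a) show that each sub-block leads to an outcome in $G$ or a state in $X$. If a countable limit number of sub-blocks have been played, all earlier states other than $1$ were in $X\setminus\Att$. By Lemma \ref{lem:limits}(1) and (C2), we again have an outcome in $G$ or a state in $X$. In particular, one of the three rules is always available.

It remains to consider a block with $\om_1$ sub-blocks, of types $s_\delta$. All its states other than $1$ lie in $X\setminus\Att$, and the state at every limit stage is $z=s_0^\infty=z^\infty$. For club many $\delta$, sub-block $\delta$ starts in round $\delta$ and in state $z$. If such a $\delta$ lies in $T_i$, then $s_\delta\in A_{z,i}$ and $zs_\delta\in J\setminus\Att$, so $s_\delta^\infty\in (A_{z,i})^z$. Each $T_i$ is stationary. Hence the set $\Sigma$ of Lemma \ref{lem:limits}(2) is contained in the union of the sets $(A_{z,i})^z$ and meets each of them. By (C3b), the outcome $[z,\Sigma]$ is in $G$.

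Finally we check definability. The type of an interval is expressible in MLO. Hence, by induction on the level, so is the statement that an interval is a block. The starting points of the sub-blocks form the unique closed set that contains $0$ and in which each point is followed by the end of the $(k-1)$-block starting there, for as long as the $k$-block runs. The set selected at a starting point $\beta$ is a fixed function of the type of $[0,\beta)$ and the index $i$ with $\beta\in T_i$. The required formula says that each sub-block follows the strategy for the selected set.
\end{proof}

Each move of this strategy depends only on the past, on the current move of Player I if Pro is Player II, and on $\bar T$. So the formula defines the same strategy in every countably closed extension. There $\bar T$ is still a stationary partition, and Lemma \ref{lem:sound} still applies.

\section{Generic Plays}\label{sec:complete}

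\begin{definition}[Possible outcomes]
For a strategy $\sigma$, let $\Out_k(\sigma)$ be the set of all $a\in O_k$ for which some countably closed forcing of size $\le2^{\aleph_0}$ forces that there is a $k$-block that follows $\sigma$ and has outcome $a$.
\end{definition}

For $a\in S$ this simply says that such a block exists, because the block is countable.

\begin{lem}\label{lem:complete}
For every strategy $\sigma$ and every $k\le m$, we have $\Out_k(\sigma)\in\mC_k$.
\end{lem}
\begin{proof}
This is clear for $k=0$. Let $k>0$, $J=J_k$ and $G=\Out_k(\sigma)$.

A \emph{history} is a countable sequence $h$ of ended sub-blocks, played according to $\sigma$, after which the $k$-block is still running. Write $\st(h)$ for its state. Let $\sigma_h$ be the strategy that $\sigma$ induces after $h$, and put $A_h=\Out_{k-1}(\sigma_h)$. By the inductive hypothesis, $A_h\in\mC_{k-1}$. For each $a\in A_h$:
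\begin{equation}\label{eq:step}
\text{$\st(h)a\in G$, or $h$ extends to a history by one sub-block of type $a$.}
\end{equation}
We show that $X=\{\st(h): h\text{ is a nonempty history}\}$ is a certificate for $G$. Condition (C1) follows from \eqref{eq:step}.

If $\st(h)\in J\setminus\Att$, then $\st(h)A_h\not\subseteq G\cup\Att$. By \eqref{eq:step}, $h$ has a one-step extension whose state is again in $J\setminus\Att$. Repeating this $\om$ times gives a word of type $\st(h)^\infty$, by Lemma \ref{lem:limits}(1). This word either completes the $k$-block or is a history. Thus (C2) holds.

For (C3), let $z=z^\infty\in X\setminus\Att$ be the state of a history $h_0$. Let $T$ be the set of histories extending $h_0$ whose states, from $h_0$ on, stay outside $\Att$. We have just seen that $T$ has no maximal element. The union of a strictly increasing $\om$-chain in $T$ has type $z^\infty=z$, so it is in $T$. Hence $T$ is a closed tree, of size $\le2^{\aleph_0}$.

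Let $b$ be its generic branch and $s_\delta$ the type of the sub-block $b(\delta)$. Choose $p\in T$ and a family $\mA$ such that $p$ forces
\[\mA=\bigl\{A:\ \{\delta: A_{b\rs\delta}=A\}\text{ is stationary}\bigr\}.\]
We take $\mA_z=\mA$. It is nonempty, and each of its members is $A_h$ for some $h\in T$ with state $z$. So (C3a) follows from \eqref{eq:step}.

Let $\Sigma\subseteq\bigcup_{A\in\mA}A^z$ meet $A^z$ for every $A\in\mA$. Observe the following.
\begin{equation}\label{eq:reply}
\parbox{0.85\textwidth}{If $h\in T$ has state $z$ and $x\in(A_h)^z$, then $h$ has an immediate successor in $T$ whose last sub-block has a type $a$ with $a^\infty=x$.}
\end{equation}
By Lemma \ref{lem:tree}(2), $p$ therefore forces that $Y_x=\{\delta: s_\delta^\infty=x\}$ is stationary for each $x\in\Sigma$. Put $Y=\bigcup_{x\in\Sigma}Y_x$. Let $\dot D$ name a club of limit ordinals $\delta$, above the length of $p$, with $A_{b\rs\delta}\in\mA$.

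Force with $T$ below $p$, and then with $\mathrm{CU}(Y\cap D)$. In the extension $Y$ contains a club, and by (F2) each $Y_x$ is stationary. By Lemma \ref{lem:limits}(2), the branch $b$ is a $k$-block that follows $\sigma$ and has signature $(z,\Sigma)$. In particular this pair is admissible. To conclude that $[z,\Sigma]\in G$, it suffices to find a countably closed dense subset of this two-step forcing of size $\le 2^{\aleph_0}$.

Let $Q$ consist of the pairs $(h,c)$ such that $h\in T$ extends $p$ and has successor length $\gamma+1$, the set $c$ is closed with maximum $\gamma$, and $h$ forces $c\subseteq\dot Y\cap\dot D$. This set is dense. Indeed, by Lemma \ref{lem:tree}(1) and the stationarity of $Y$, there are arbitrarily large $\gamma\in Y$ such that $b\rs\gamma$ forces $\gamma\in\dot D$; and $b\rs(\gamma+1)$ then forces $\gamma\in\dot Y\cap\dot D$.

Now let $(h_j,c_j)_{j<\om}$ be strictly decreasing in $Q$, and let $h=\bigcup_jh_j$ have length $\gamma$. Then $h$ forces $\gamma\in\dot D$, so $A_h\in\mA$. Since $\Sigma$ meets $(A_h)^z$, by \eqref{eq:reply} some immediate successor $h'$ of $h$ forces $\gamma\in\dot Y$. The pair $(h',\bigcup_jc_j\cup\{\gamma\})$ is a lower bound in $Q$. This proves (C3b).
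\end{proof}

\section{Decidability}\label{sec:dec}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $W\subseteq F$ be the set of types of plays that Pro wins. The algorithm computes $\mC_m$ and accepts iff some $G\in\mC_m$ is contained in $W$.

\emph{Synthesis} is Lemma \ref{lem:sound} for $k=m$.

\emph{Persistence.} If the algorithm accepts, the strategy of Lemma \ref{lem:sound} wins in every countably closed extension, as noted after that lemma. Conversely, if $\sigma$ wins in all such extensions, then $\Out_m(\sigma)\subseteq W$, and the algorithm accepts by Lemma \ref{lem:complete}.

\emph{Decidability.} Let $V$ satisfy CH and let $V^*$ be an extension by $\Add(\om_1,\om_2)$. If the algorithm accepts, Pro wins in $V^*$ by the synthesis part. Conversely, let $\sigma$ be a winning strategy in $V^*$. It has size $\aleph_1$, and the forcing is $\aleph_2$-c.c. So $\sigma$ belongs to an intermediate model $V'$ of CH such that $V^*$ is an $\Add(\om_1,\om_2)$-extension of $V'$.

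Let $a\in\Out_m(\sigma)$, as computed in $V'$, and let $Q$ witness this. By (F3), $V^*$ is a countably closed extension of a $Q$-extension of $V'$. By (F1), $V^*$ contains a play that follows $\sigma$ and has type $a$. Hence $a\in W$. Lemma \ref{lem:complete}, applied in $V'$, shows that the algorithm accepts.

\emph{Provability.} The three parts above are theorems of ZFC, and ZFC verifies each run of the algorithm. If the algorithm accepts, ZFC therefore proves that Pro wins. If it rejects and ZFC is consistent, then it is consistent that Pro has no winning strategy, by the decidability part.
\end{proof}

\begin{cor}
Suppose that ZFC is consistent. Then ZFC proves that $\mG^{\om_1}_\vp$ is determined iff it proves that Player I wins or it proves that Player II wins. The set of such formulas $\vp$ is decidable.
\end{cor}
\begin{proof}
If the algorithm rejects for both players, the game is undetermined in the Cohen extension.
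\end{proof}

\section{Undecidability}\label{sec:undec}

Graphs are finite, nonempty and loopless, and we use the same letter for a graph and its vertex set. We write $K\to H$ if there is a graph homomorphism from $K$ to $H$.

\begin{definition}[The game $\mU_H$]
In round $\delta<\om_1$, Player I decides whether $\delta\in X$. Then Player II chooses a vertex $b(\delta)\in H$. Player I wins iff $X$ is stationary and
\[\{v\in H: X\cap b^{-1}(v)\text{ is stationary}\}\]
is an independent set of $H$.
\end{definition}

Stationarity is expressible in MLO. Coding vertices by tuples of bits, we can therefore present $\mU_H$ as a McNaughton game whose formula is computable from $H$. When $H$ is a single edge, this is the stationary set splitting game.

\begin{thm}\label{th:graphs}
Assume GCH and let $\mH$ be a nonempty set of graphs. There is a forcing extension with the same reals and cardinals, satisfying GCH, in which for every graph $K$:
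\[\text{Player I wins }\mU_K\quad\text{iff}\quad K\to H\text{ for some }H\in\mH .\]
\end{thm}

The forcing is a variant of the one used in \cite{LS08} to give Player I a winning strategy in the splitting game. The new point is that the choices left open in that construction can be used to defeat all strategies for the other graphs.

\subsection{The iteration}
We use a countable support iteration $(P_\xi,\dot Q_\xi)_{\xi<\om_2}$ with limit $P_{\om_2}$, and write $V^\xi$ for the extension by $P_\xi$.

A \emph{guess at $\delta$} is either a blank or a pair $(H,s)$ with $H\in\mH$ and $s:\delta\to H$. The forcing $Q_0$ adds, by countable initial segments, a sequence $(d_\delta)_{\delta<\om_1}$ in which $d_\delta$ is a guess at $\delta$. A \emph{target} is a pair $(H,b)$ with $H\in\mH$ and $b:\om_1\to H$. Put
\[E(H,b)=\{\delta: d_\delta=(H,b\rs\delta)\}.\]
The sets belonging to distinct targets have countable intersection.

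Each $Q_\xi$ with $\xi>0$ is trivial or is of one of the following kinds.
\begin{enumerate}[(a)]
\item It adds a function from $\om_1$ to a finite set by countable initial segments.
\item It \emph{treats} a target $(H_\xi,b_\xi)\in V^\xi$ that has not been treated before. This means that we choose an independent set $I_\xi\subseteq H_\xi$ such that $E(H_\xi,b_\xi)\cap b_\xi^{-1}(I_\xi)$ is stationary, and let
\[Q_\xi=\mathrm{CU}\bigl((\om_1\setminus E(H_\xi,b_\xi))\cup b_\xi^{-1}(I_\xi)\bigr).\]
\end{enumerate}
The next two lemmas hold for every iteration of this form.

Let $M$ be a countable elementary submodel of a sufficiently large rank, containing the iteration and some $\zeta\le\om_2$. Put $\delta=M\cap\om_1$. Let $g\subseteq P_\zeta\cap M$ be an $M$-generic filter. For each $\xi\in M\cap\zeta$, the filter $g$ decides the kind of $Q_\xi$. If the kind is (b), it also determines a value $t_\xi$ for $(H_\xi,b_\xi\rs\delta)$.

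\begin{lem}\label{lem:bound}
If $\zeta>0$ and $t$ is a guess at $\delta$ different from all the $t_\xi$, then $g$ has a lower bound that forces $d_\delta=t$. Consequently, $P_\zeta$ adds no countable sequences and is $\aleph_2$-c.c.
\end{lem}
\begin{proof}
We use induction on $\zeta$. For $\xi\in M\cap\zeta$, the forcing $P_\xi$ adds no countable sequences. So $g$ decides the $\xi$-th coordinate of each of its members, as an element of $M$. Let $u_\xi$ be the union of these values. By genericity it is a sequence of length $\delta$, or a closed unbounded subset of $\delta$, unless the stage is trivial.

Define $q$ with support $M\cap\zeta$ as follows. Its first coordinate is $u_0$ followed by $t$. Its $\xi$-th coordinate is $u_\xi$ at a stage of kind (a), and $u_\xi\cup\{\delta\}$ at a stage of kind (b). By induction on $\xi$, the restriction $q\rs\xi$ is a condition below $p\rs\xi$ for all $p\in g$. The only point to check is that $\delta$ may be added at a stage of kind (b). There $q\rs\xi$ forces $d_\delta=t\ne t_\xi$, and hence $\delta\notin E(H_\xi,b_\xi)$.

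The blank is always a possible choice of $t$. So every $M$-generic filter has a lower bound, and no countable sequences are added. Also, the conditions whose coordinates are canonical names for hereditarily countable sets are dense. Two such conditions that agree on their common support are compatible. The chain condition follows from CH by the $\Delta$-system lemma.
\end{proof}

Thus the iteration preserves cardinals and GCH, and every subset of $H(\om_1)$ in the final model appears in some $V^\eta$ with $\eta<\om_2$. Over $V^\eta$, for $\eta>0$, the remaining forcing is again a countable support iteration. The construction of $q$ applies to it, with $t$ the actual value of $d_\delta$.

\begin{lem}\label{lem:preserve}
Let $0<\eta<\om_2$. Call a target \emph{fresh} if it lies in $V^\eta$ and is not treated before stage $\eta$.
\begin{enumerate}[\em(1)]
\item If $(H,b)$ is fresh, then $E(H,b)$ is stationary in $V^\eta$.
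\item Suppose that, in $V^\eta$, the set $Z$ is stationary and $Z\cap E(H,b)$ is nonstationary for every fresh target. Then $Z$ is stationary in the final model.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $p\in P_\eta$ force that $(H,\dot b)$ is fresh and that $\dot C$ is a club. Take $M$ containing these objects and an $M$-generic $g$ containing $p$. Let $t$ be the value that $g$ gives to $(H,\dot b\rs\delta)$. If a target is treated at $\xi\in M\cap\eta$, then $g$ decides either that its graph is not $H$, or a point below $\delta$ at which $b_\xi$ and $\dot b$ differ. So $t\ne t_\xi$. The lower bound from Lemma \ref{lem:bound} forces $\delta\in\dot C\cap E(H,\dot b)$.

(2) Work in $V^\eta$. Let $p$ be a condition in the remaining forcing and $\dot C$ a name for a club. Choose $M$ containing all the relevant objects, with $\delta=M\cap\om_1\in Z$. We build an $M$-generic $g$ containing $p$ such that $t_\xi\ne d_\delta$ for all stages $\xi\in M\setminus\eta$ of kind (b). Its lower bound will force $\delta\in\dot C\cap Z$.

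There are countably many requirements, so it is enough to meet the one for $\xi$ below a given condition $p'\in M$. We may assume that $p'$ forces stage $\xi$ to be of kind (b). There are two cases.

Suppose that some extension of $p'$ forces $(H_\xi,b_\xi)$ to equal a particular target $(H,b)$ of $V^\eta$. Choose the extension and the target in $M$. The target is fresh, so $M$ contains a club disjoint from $Z\cap E(H,b)$. Hence $\delta\notin E(H,b)$, that is, $d_\delta\ne(H,b\rs\delta)$.

Otherwise $p'$ forces $b_\xi\notin V^\eta$. Then there are $\alpha<\delta$ and two extensions of $p'$ in $M$ that give different values to $b_\xi(\alpha)$. One of them ensures $t_\xi\ne d_\delta$.
\end{proof}

We record a consequence of (F2) and of Lemma \ref{lem:preserve}(2), applied with $\eta=\xi+1$.
\begin{equation}\label{eq:keep}
\parbox{0.85\textwidth}{If a target is treated at stage $\xi$, then every stationary subset of $E(H_\xi,b_\xi)\cap b_\xi^{-1}(I_\xi)$ in $V^\xi$ is stationary in the final model.}
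\end{equation}

\subsection{Proof of Theorem \ref{th:graphs}}
By the usual bookkeeping we can attend to all the targets and all the strategies of the final model.

\emph{Attending to a target $(H,b)$.} If it has not been treated, then $E(H,b)$ is stationary by Lemma \ref{lem:preserve}(1). We treat it with $I=\{v\}$, where $E(H,b)\cap b^{-1}(v)$ is stationary.

In the final model, Player I wins $\mU_H$ for $H\in\mH$ by putting $\delta$ into $X$ iff $d_\delta=(H,b\rs\delta)$. Indeed, then $X=E(H,b)$. This set is stationary by \eqref{eq:keep}, and on a club the values of $b$ on $X$ lie in the independent set chosen when $(H,b)$ was treated. If $\pi:K\to H$ is a homomorphism, he wins $\mU_K$ by applying this strategy to $\pi\circ b$, because preimages of independent sets are independent.

\emph{Attending to a strategy.} Let $K$ map to no member of $\mH$; in particular, $K$ has an edge. Let $\sigma\in V^\eta$ be a strategy for Player I in $\mU_K$, where $\eta>0$. At stage $\eta$ we add $b:\om_1\to K$ by countable initial segments. Let $X$ be the reply of $\sigma$ to $b$. We show how to ensure that Player I loses this play in the final model. This is automatic if $X$ is nonstationary in $V^{\eta+1}$, so suppose that it is stationary. Below, ``fresh'' refers to $V^{\eta+1}$.

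\emph{Case 1: $X\cap E(H,c)$ is nonstationary for every fresh target $(H,c)$.} Whether $\delta\in X$ depends only on $b\rs\delta$. By Lemma \ref{lem:tree}(2), the set $X\cap b^{-1}(u)$ is stationary for every $u\in K$. By Lemma \ref{lem:preserve}(2), all these sets remain stationary. Since $K$ has an edge, Player I loses.

\emph{Case 2: $Y=X\cap E(H,c)$ is stationary for some fresh target $(H,c)$.} By Lemma \ref{lem:tree}(1), $b\rs\delta$ decides $c\rs\delta$ for club many $\delta$. The guesses and $\sigma$ belong to $V^\eta$. So there is a set of nodes $\mY\in V^\eta$ such that $Y$ agrees with $\{\delta: b\rs\delta\in\mY\}$ on a club. By Lemma \ref{lem:tree}(2), the set $Y\cap b^{-1}(u)$ is stationary for each $u\in K$. Choose $\pi(u)\in H$ such that
\[Z_u=Y\cap b^{-1}(u)\cap c^{-1}(\pi(u))\]
is stationary. The map $\pi$ is not a homomorphism. Hence $K$ has an edge $uv$ for which $I=\{\pi(u),\pi(v)\}$ is independent in $H$. At stage $\eta+1$ we treat $(H,c)$ with this set $I$. By \eqref{eq:keep}, both $Z_u$ and $Z_v$ remain stationary, and Player I loses. \qed

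\subsection{Proof of Theorem \ref{th:undec}}
There are graphs of arbitrarily large girth and chromatic number \cite{Erd59}. By exhaustive search we obtain a computable sequence $H_0,H_1,\dots$ in which $H_0$ is a triangle, and $H_n$ has chromatic number greater than that of $H_j$ and girth greater than $|H_j|$ for all $j<n$.

Let $j<n$. The chromatic numbers show that $H_n\not\to H_j$. Any image of $H_j$ in $H_n$ spans a forest, while $H_j$ is not $2$-colourable, so $H_j\not\to H_n$.

We may assume $A\ne\emptyset$. Apply Theorem \ref{th:graphs} to $\mH=\{H_n: n\in A\}$. In the extension, $n\in A$ iff Player I wins $\mU_{H_n}$. \qed

\medskip
Corollary \ref{cor:indep} follows: over a model of GCH, use the Cohen extension of Theorem \ref{th:main}, and the extension of Theorem \ref{th:undec} for an undecidable $A$. Taking $\mH=\{H\}$ gives one more consequence.

\begin{cor}\label{cor:hom}
If ZFC is consistent, then it proves ``if Player I wins $\mU_H$, then he wins $\mU_K$'' exactly when $K\to H$.
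\end{cor}

\section{Ordinals below $\om_2$}\label{sec:below}

\begin{thm}
If $\om_1\le\alpha<\om_2$, the Church problems for $\alpha$ and for $\om_1$ are Turing equivalent. Hence, if ZFC is consistent, the decidability of the Church problem for each such $\alpha$ is independent of ZFC.
\end{thm}
\begin{proof}
The initial segment $\om_1$ is MLO-definable in $\alpha$, which gives one reduction. For the other we use the game types of \cite{Rab09}, noting that their composition does not require determinacy.

Fix $n$ and the variables of the two players. Let $\gt(\beta)$ be the family of sets $G$ of $n$-types such that Player I can ensure that a play of length $\beta$ has its type in $G$. It suffices to compute $\gt(\alpha)$, uniformly in these data.

Suppose that $\beta=\sum_{i<\gamma}\beta_i$. Consider the game of length $\gamma$ in which, in round $i$, Player I chooses $G_i\in\gt(\beta_i)$ and Player II chooses $\tau_i\in G_i$. Then $G\in\gt(\beta)$ iff Player I can ensure that the product of the $\tau_i$ is in $G$. From right to left, he plays interval $i$ by a strategy for $G_i$. From left to right, he takes for $G_i$ the set of types that his strategy allows on interval $i$ after the simulated play so far. He then extends that play by a word of type $\tau_i$.

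In particular, $\gt(\beta+\beta')$ is a computable function $\gt(\beta)+\gt(\beta')$. If $\gt(\beta_i)=C$ for all $i<\gamma$, then $\gt(\beta)$ is a function $C\times\gamma$. By the composition theorem, the auxiliary game is then a McNaughton game, so $C\times\gamma$ is computable from the Church problem for $\gamma$. By Theorem \ref{th:countable}, our oracle computes $C\times\gamma$ for each fixed $\gamma\le\om_1$.

Put $t_j=\gt(\om_1^j)$, and search for $q<q'$ with $t_q=t_{q'}$. Let $p=q+1$ and $t=t_p$. We claim that $t\times\om_1=t$. This is clear if $q'=p$. Otherwise $t_p+t_{q'}=t_{q'}$, and
\[t\times\om_1=(t_p+t_q)\times\om_1=(t_p+t_{q'})\times\om_1=t_{q'}\times\om_1=t_q\times\om_1=t .\]
Since $\om_1^p\beta+\om_1^{p+1}=\om_1^{p+1}$ for countable $\beta$, it follows that $t+t=t$ and $(t\times\om)+t=t$.

Every limit ordinal $\beta$ is a sum of $\operatorname{cf}\beta$ successor ordinals. Induction on $0<\beta<\om_2$ now shows that $\gt(\om_1^p\beta)$ equals $t\times\om$ if $\operatorname{cf}\beta=\om$, and equals $t$ otherwise.

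Finally, write $\alpha=\om_1^\om\beta+\om_1^j\delta_j+\dots+\om_1^0\delta_0$ with the $\delta_i$ countable. If the first term is nonzero, its game type is $t\times\om$ or $t$, according to its cofinality. The other nonzero terms have game types $t_i\times\delta_i$. Their sum is $\gt(\alpha)$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:concl}

The games of length $\om_1$ that a player provably wins form a decidable class, and in each of them a definable strategy with finitely many stationary parameters suffices. Which other games are won depends on the universe. Possibly none are, and possibly those that are encode an arbitrary set of natural numbers.

We have not addressed Shelah's conjecture, recorded in \cite{Rab09}, that consistently all these games are determined. Our results suggest three further problems.
\begin{enumerate}[(1)]
\item Is it decidable, given $\vp$, whether ZFC is \emph{consistent} with Player I winning $\mG^{\om_1}_\vp$?
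\item Is it decidable whether ZFC proves that a win for Player I in one given game implies a win for him in another? Corollary \ref{cor:hom} settles this for the games $\mU_H$.
\item Theorem \ref{th:undec} gives only a lower bound. Can the Church problem for $\om_1$ have exactly any prescribed Turing degree?
\end{enumerate}

\begin{thebibliography}{GMS83}

\bibitem[BL69]{BL69} J.~R. B\"uchi and L.~H. Landweber. Solving sequential conditions by finite-state strategies. \emph{Trans. Amer. Math. Soc.} 138:295--311, 1969.

\bibitem[BS73]{BS73} J.~R. B\"uchi and D.~Siefkes. \emph{The Monadic Second Order Theory of All Countable Ordinals}. Lecture Notes in Mathematics 328, Springer, 1973.

\bibitem[Chu63]{Chu63} A.~Church. Logic, arithmetic, and automata. In \emph{Proc. International Congress of Mathematicians 1962}, pages 23--35, 1963.

\bibitem[Cum10]{Cum10} J.~Cummings. Iterated forcing and elementary embeddings. In \emph{Handbook of Set Theory}, pages 775--883. Springer, 2010.

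\bibitem[Erd59]{Erd59} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11:34--38, 1959.

\bibitem[GMS83]{GMS83} Y.~Gurevich, M.~Magidor and S.~Shelah. The monadic theory of $\om_2$. \emph{J. Symbolic Logic} 48:387--398, 1983.

\bibitem[LS08]{LS08} P.~B. Larson and S.~Shelah. The stationary set splitting game. \emph{Math. Log. Quart.} 54:187--193, 2008. arXiv:1003.2425.

\bibitem[LiS92]{LiS92} S.~Lifsches and S.~Shelah. The monadic theory of $(\om_2,<)$ may be complicated. \emph{Arch. Math. Logic} 31:207--213, 1992.

\bibitem[PP04]{PP04} D.~Perrin and J.-\'E. Pin. \emph{Infinite Words: Automata, Semigroups, Logic and Games}. Elsevier, 2004.

\bibitem[Rab07]{Rab07} A.~Rabinovich. The Church synthesis problem with parameters. \emph{Log. Methods Comput. Sci.} 3(4:9), 2007.

\bibitem[Rab09]{Rab09} A.~Rabinovich. The Church problem for countable ordinals. \emph{Log. Methods Comput. Sci.} 5(2:5), 2009.

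\bibitem[Rab09b]{Rab09b} A.~Rabinovich. Synthesis of finite-state and definable winning strategies. In \emph{FSTTCS 2009}, LIPIcs 4, pages 359--370, 2009.

\bibitem[Sh75]{Sh75} S.~Shelah. The monadic theory of order. \emph{Ann. of Math.} 102:379--419, 1975.

\end{thebibliography}

\end{document}
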